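\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\numberwithin{equation}{section}
\def\SG{\mathcal{SG}}
\def\z{\mathbf{z}}
\def\one{\mathbf{1}}

\begin{document}

\begin{center}
{\bf\LARGE Quantum limits of the Laplacian on the Sierpinski gasket}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} For the standard Laplacian on the Sierpinski gasket $\SG$, under the Dirichlet or the Neumann boundary condition, we prove that no orthonormal basis of eigenfunctions is quantum uniquely ergodic. A sequence of eigenspaces contains an equidistributed sequence of eigenfunctions if and only if the dimensions tend to infinity, and in that case every probability measure occurs as a quantum limit. For bounded multiplicities, all quantum limits are determined in terms of products of explicit $3\times3$ matrices. They have no atoms, they never equal the Hausdorff measure, and we decide exactly which of them are singular. As a consequence, if an eigenbasis becomes equidistributed after some of its members are removed, then the number of removed members with eigenvalue at most $x$ grows faster than $x^{\log2/\log5}$. This rate is sharp.

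\section{Introduction}

The spectrum of Kigami's Laplacian \cite{Ki} on the Sierpinski gasket $\SG$ was determined by M. Fukushima and T. Shima \cite{FS} through spectral decimation. Their method gives a recursive formula for every eigenfunction. In this paper we study how the mass of an eigenfunction is distributed when the eigenvalue is large.

Let $\mu$ be the normalized Hausdorff measure on $\SG$. A \emph{quantum limit} is a weak limit of measures $|u_n|^2\mu$, where the $u_n$ are $L^2$-normalized eigenfunctions whose eigenvalues tend to infinity. The sequence $\{u_n\}$ is \emph{equidistributed} if the limit is $\mu$. An orthonormal eigenbasis is \emph{quantum ergodic} if it has an equidistributed subsequence of density one, and \emph{quantum uniquely ergodic} if the whole basis is equidistributed.

On a closed manifold with ergodic geodesic flow, every eigenbasis is quantum ergodic by the theorem of A. Shnirelman, S. Zelditch and Y. Colin de Verdi\`ere \cite{Sh,Z1,CdV}. Z. Rudnick and P. Sarnak \cite{RS} conjectured unique ergodicity in negative curvature. When the multiplicities are large, the choice of basis matters. On the round sphere, every measure invariant under the geodesic flow arises from some sequence of eigenfunctions \cite{JZ}. Nevertheless, Zelditch \cite{Z2} and J. VanderKam \cite{V} showed that a random basis of spherical harmonics is quantum ergodic, and even uniquely ergodic.

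The gasket also has large multiplicities, caused by localized eigenfunctions \cite{FS,BK}. K. Okoudjou, L. Rogers and R. S. Strichartz \cite{ORS} used these to prove Szeg\H{o} limit theorems, which express equidistribution on average over large eigenspaces. Recently P. Alonso Ruiz and N. Tzvetkov \cite{AT} showed that Dirac measures can be quantum limits on $\SG$. Thus some eigenbases are far from equidistributed. In view of the sphere, two questions remain. Does $\SG$ have \emph{any} quantum uniquely ergodic eigenbasis? What are the quantum limits along eigenvalues of bounded multiplicity, where there is little or no choice? To our knowledge both have been open, and we answer both. Put $\gamma=\log2/\log5$.

\medskip
\textbf{Theorem 3.4.} \emph{No orthonormal eigenbasis on $\SG$ is quantum uniquely ergodic. More precisely:}

\emph{(1) If an equidistributed subsequence of an orthonormal eigenbasis omits $e(x)$ members with eigenvalue at most $x$, then $e(x)/x^{\gamma}\to\infty$.}

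\emph{(2) There is an orthonormal eigenbasis which, for every positive function $\omega(x)\to\infty$, has an equidistributed subsequence with $e(x)\le\omega(x)x^\gamma$ for all large $x$.}
\medskip

The eigenvalue counting function has order $x^{\log3/\log5}$ \cite{FS}, so the basis in (2) is quantum ergodic.

The main work is the description of the quantum limits with bounded multiplicity in Theorems 3.1 and 3.2. Each is attached to a backward orbit of the decimation polynomial $f(z)=z(5-z)$. It is singular unless the orbit converges to the fixed point $4$, in which case it has a bounded density. So the failure of equidistribution is not always explained by concentration. We show that the measure $\mu$ itself corresponds only to the constant orbit $4,4,\dots$, and that this orbit never occurs.

Our measures are non-stationary relatives of the energy measures of S. Kusuoka \cite{Ku}, who proved their singularity by means of matrix products; see also \cite{BST}. In fact the normalized energy measure of any nonconstant eigenfunction turns out to be a quantum limit. Decimation formulas for the total $L^2$ norm and for the normal derivatives of eigenfunctions go back to \cite{OSS} and \cite{DRS}, and the use of Hellinger sums to prove singularity goes back to S. Kakutani \cite{Ka}. For large multiplicities we combine the dimension count of \cite{ORS} with the random bases of \cite{Z2,V}.

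The paper is organized as follows. Section 2 recalls spectral decimation. In Section 3 we define the limit measures and state the results, leaving the proofs for later. In Section 4 we compute the mass of an eigenfunction on a cell. Section 5 treats bounded multiplicities. Section 6 treats unbounded multiplicities and eigenbases. Section 7 contains an example and some questions.

\section{Spectral decimation on $\SG$}

Let $q_0,q_1,q_2$ be the vertices of an equilateral triangle of side $1$, and let $F_i(x)=(x+q_i)/2$. For a word $w=w_1\cdots w_m$ in the letters $0,1,2$, write $|w|=m$, $F_w=F_{w_1}\circ\cdots\circ F_{w_m}$ and $K_w=F_w(\SG)$. The \emph{$m$-cell} $K_w$ has diameter $2^{-m}$ and measure $\mu(K_w)=3^{-m}$. Let $V_m$ be the set of vertices $F_wq_i$ of the $m$-cells and let $V_*=\bigcup_mV_m$. Write $x\sim_my$ for two distinct vertices of one $m$-cell. The energy and the Laplacian are given by
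$$\mathcal E(u)=\lim_{m\to\infty}\Big(\frac53\Big)^m\sum_{x\sim_my}|u(x)-u(y)|^2,\qquad
\Delta u(x)=\frac32\lim_{m\to\infty}5^m\Delta_mu(x),$$
where each edge is counted once and $\Delta_mu(x)=\sum_{y\sim_mx}(u(y)-u(x))$ for $x\notin V_0$. For the discrete Neumann problem, the last sum is doubled at points of $V_0$. Using only the edges in $K_w$ defines $\mathcal E_{K_w}(u)$. The \emph{energy measure} of $u$ gives this mass to $K_w$.

We fix one of the two boundary conditions throughout. Eigenfunctions may be complex valued. We write $E_\lambda$ for an eigenspace of $-\Delta$ and $d(\lambda)$ for its dimension.

The inverse branches of $f(z)=z(5-z)$ are $\phi_\pm(z)=(5\pm\sqrt{25-4z})/2$. The table lists the \emph{initial eigenvalues} $\lambda_{m_0}$ of $-\Delta_{m_0}$.
\begin{center}
\begin{tabular}{cccc}
\hline
boundary condition & $\lambda_{m_0}$ & $m_0$ & multiplicity\\
\hline
Dirichlet & $2$ & $1$ & $1$\\
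Dirichlet & $5$ & $\ge1$ & $(3^{m_0-1}+3)/2$\\
Dirichlet & $6$ & $\ge2$ & $(3^{m_0}-3)/2$\\
Neumann & $5$ & $\ge2$ & $(3^{m_0-1}-1)/2$\\
Neumann & $6$ & $0$ & $2$\\
Neumann & $6$ & $\ge1$ & $(3^{m_0}+3)/2$\\
\hline
\end{tabular}

\smallskip
\textbf{Table 2.1.} {\small The initial eigenvalues.}
\end{center}

A \emph{decimation sequence} $\Lambda=\{\lambda_m\}_{m\ge m_0}$ starts at an initial eigenvalue and satisfies $\lambda_{m+1}=\phi_\pm(\lambda_m)$, with $\lambda_{m_0+1}=3$ if $\lambda_{m_0}=6$. The number $m_0$ is its \emph{generation of birth}. Note that $0<\lambda_m<5$ for $m>m_0$, and that for these $m$ the branch $\phi_-$ is used exactly when $\lambda_m<2$. We call $\Lambda$ \emph{terminating} if $\phi_+$ is used only finitely often.

Given $\Lambda$, a function $u$ on $V_{m_0}$ is extended to $V_*$ as follows. Suppose $m\ge m_0$, an $m$-cell has vertices $x_0,x_1,x_2$, and $y_i$ is the midpoint opposite to $x_i$. Then, with $z=\lambda_{m+1}$ and $\{i,j,k\}=\{0,1,2\}$,
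\begin{equation}\label{ext}
u(y_i)=\frac{(4-z)(u(x_j)+u(x_k))+2u(x_i)}{(2-z)(5-z)}.
\end{equation}
We use the following two known results; see \cite{FS} and \cite[Chapter 3]{St}.

\medskip
\textbf{Proposition 2.1.} \emph{The formula $\lambda=\frac32\lim5^m\lambda_m$ is a bijection from the terminating decimation sequences onto the positive eigenvalues of $-\Delta$. Restriction to $V_{m_0}$ is an isomorphism of $E_\lambda$ onto the $\lambda_{m_0}$-eigenspace of $-\Delta_{m_0}$. Its inverse is given by (\ref{ext}) and continuity.}
\medskip

In particular,
\begin{equation}\label{mult}
3^{m_0-2}\le d(\lambda)\le3^{m_0+1}.
\end{equation}
An eigenfunction is \emph{localized} if it satisfies both boundary conditions.

\medskip
\textbf{Proposition 2.2.} \emph{If $m_0\ge2$, the localized eigenfunctions in $E_\lambda$ form a space of dimension $(3^{m_0-1}-1)/2$ when $\lambda_{m_0}=5$, and $(3^{m_0}-3)/2$ when $\lambda_{m_0}=6$. If $\psi$ is one of them, then $\psi\circ F_w^{-1}$, extended by zero outside $K_w$, is a localized eigenfunction with eigenvalue $5^{|w|}\lambda$.}
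\medskip

For a terminating sequence, let $m_1$ be the largest $m\ge m_0$ with $\lambda_m\ge2$. We call it the \emph{generation of fixation}.

\medskip
\textbf{Lemma 2.1.} \emph{We have $\sum_{m>m_1}\lambda_m\le3$ and $3\cdot5^{m_1}\le\lambda\le21\cdot5^{m_1}$.}

\emph{Proof.} For $m>m_1$ we have $\lambda_m<2$ and $\lambda_m=\lambda_{m-1}/(5-\lambda_m)\le\lambda_{m-1}/3$. This gives the first bound. Next,
$$\lambda=\frac32\,5^{m_1}\lambda_{m_1}\prod_{m>m_1}\frac5{5-\lambda_m}.$$
Here $2\le\lambda_{m_1}\le5$, and the product lies between $1$ and $\prod_{m>m_1}(1+\lambda_m/3)\le e$. $\Box$

\section{The structure of the quantum limits}

We first describe the measures that will appear. Let
$$J=f^{-1}([0,5])=\Big[0,\frac{5-\sqrt5}2\Big]\cup\Big[\frac{5+\sqrt5}2,5\Big],\qquad R(z)=(3-z)(5-2z).$$
On $J$ we have $R>0$ and $|5-2z|\ge\sqrt5$. Let $\mathcal Z$ be the set of sequences $\z=(z_0,z_1,\dots)$ in $[0,5]$ with $z_k=f(z_{k+1})$ for all $k$. It is compact in the product topology, and $z_k\in J$ for $k\ge1$. Let $S$ be the left shift on $\mathcal Z$.

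For $h=(h_0,h_1,h_2)\in\mathbb C^3$, let $|h|$ be the Euclidean norm and put
$$\sigma(h)=h_0+h_1+h_2,\qquad G_z(h)=z|h|^2-2|\sigma(h)|^2 .$$
Define matrices $C_0(z),C_1(z),C_2(z)$ by
\begin{equation}\label{C}
(C_i(z)h)_i=(3-z)h_i,\qquad (C_i(z)h)_j=h_j-h_i\quad(j\ne i).
\end{equation}
They are invertible for $z\in J$. For $\z\in\mathcal Z$ put
\begin{equation}\label{M}
\beta(\z)=\sum_{k=1}^\infty\frac1{(3-z_k)\prod_{j=1}^k(5-2z_j)},\qquad M_\z(h)=|h|^2+\beta(\z)G_{z_0}(h).
\end{equation}

\textbf{Definition 3.1.} \emph{For $\z\in\mathcal Z$ and $h\in\mathbb C^3$, let $\nu_{\z,h}$ be the atomless measure on $\SG$ such that, for $|w|=n$,}
\begin{equation}\label{nu}
\nu_{\z,h}(K_w)=\frac{M_{S^n\z}(C_w^\z h)}{R(z_1)\cdots R(z_n)},\qquad C_w^\z=C_{w_n}(z_n)\cdots C_{w_1}(z_1).
\end{equation}

Its existence is proved in Lemma 4.2. Now let $\Lambda$ be any decimation sequence, terminating or not, and let $\xi\ne0$ be a $\lambda_{m_0}$-eigenfunction of $-\Delta_{m_0}$. Extend $\xi$ to $V_*$ by (\ref{ext}). For $|w|=m\ge m_0$ with $\lambda_m\ne6$, put
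\begin{equation}\label{h}
v^w=\big(\xi(F_wq_i)\big)_{i=0,1,2},\qquad h^w=v^w-\frac{2\sigma(v^w)}{6-\lambda_m}\,\one,
\end{equation}
where $\one=(1,1,1)$. The $i$th entry of $\frac{6-\lambda_m}2h^w$ is $(2-\frac{\lambda_m}2)v^w_i-v^w_j-v^w_k$, so $h^w$ is a vector of discrete normal derivatives. For $m>m_0$ the map $v^w\mapsto h^w$ is invertible, and $\z^m:=(\lambda_m,\lambda_{m+1},\dots)$ belongs to $\mathcal Z$.

\medskip
\textbf{Definition 3.2.} \emph{With $m=m_0+1$, let $\nu_{\Lambda,\xi}$ be the probability measure proportional to $\sum_{|w|=m}\nu_{\z^m,h^w}\circ F_w^{-1}$.}

\medskip
\textbf{Theorem 3.1.} \emph{The quantum limits along eigenvalues of bounded multiplicity are exactly the measures $\nu_{\Lambda,\xi}$.}

\medskip
\textbf{Theorem 3.2.} \emph{There are absolute constants $\theta<1$ and $c>0$ such that the following hold for $\nu=\nu_{\Lambda,\xi}$.}

\emph{(1) $\nu(K_w)\le\theta^{|w|-m_0-1}$ whenever $|w|>m_0$.}

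\emph{(2) If $\Lambda$ uses $\phi_-$ infinitely often, then $\nu$ is singular with respect to $\mu$. If $\phi_-$ is used with upper density $\delta$, then $\nu$ is carried by a set of Hausdorff dimension at most $\log3/\log2-c\delta$.}

\emph{(3) If $\Lambda$ uses $\phi_-$ only finitely often, then $\nu$ has a bounded density with respect to $\mu$.}

\emph{(4) $\nu\ne\mu$. More generally, no finite convex combination of measures $\nu_{\Lambda,\xi}$ with the same $\Lambda$ equals $\mu$.}

\emph{(5) If $\Lambda$ is terminating, then $\nu$ is the normalized energy measure of the eigenfunction determined by $\Lambda$ and $\xi$.}
\medskip

For an orthonormal basis $B$ of $E_\lambda$, the probability measure $\mu_\lambda=d(\lambda)^{-1}\sum_{u\in B}|u|^2\mu$ does not depend on $B$.

\medskip
\textbf{Theorem 3.3.} \emph{For a sequence of eigenvalues $\lambda^{(n)}\to\infty$, the following are equivalent.}

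\emph{(1) $d(\lambda^{(n)})\to\infty$.}

\emph{(2) Some sequence of normalized $u_n\in E_{\lambda^{(n)}}$ is equidistributed.}

\emph{(3) $\mu_{\lambda^{(n)}}\to\mu$ weakly.}

\emph{(4) The spaces $E_{\lambda^{(n)}}$ have orthonormal bases $B_n$ such that every sequence $u_n\in B_n$ is equidistributed.}

\emph{(5) Every Borel probability measure on $\SG$ is the weak limit of $|u_n|^2\mu$ for suitable normalized $u_n\in E_{\lambda^{(n)}}$.}
\medskip

Theorem 3.4, stated in the introduction, will follow by counting eigenvalues. We prove Theorems 3.1 and 3.2 in Section 5, and Theorems 3.3 and 3.4 in Section 6.

\section{The mass of an eigenfunction on a cell}

For $z\in J$, define an affine contraction of $\mathbb R$ by
$$T_z(b)=\frac1{5-2z}\Big(b+\frac1{3-z}\Big).$$
The series in (\ref{M}) converges uniformly, so $\beta$ is continuous, and
\begin{equation}\label{beta}
\beta(\z)=\lim_{n\to\infty}T_{z_1}\circ\cdots\circ T_{z_n}(0)=T_{z_1}(\beta(S\z)).
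\end{equation}

\textbf{Lemma 4.1.} \emph{For $z\in J$, $b\in\mathbb R$ and $h\in\mathbb C^3$,}
$$\sum_{i=0}^2\Big(|C_i(z)h|^2+b\,G_z(C_i(z)h)\Big)=R(z)\Big(|h|^2+T_z(b)\,G_{f(z)}(h)\Big).$$

\emph{Proof.} Write $a=3-z$, $\sigma=\sigma(h)$ and $C_i=C_i(z)$. From (\ref{C}),
\begin{equation}\label{one}
|C_ih|^2=|h|^2+(a^2+3)|h_i|^2-2\,\mathrm{Re}(\overline{h_i}\sigma),\qquad\sigma(C_ih)=\sigma-zh_i.
\end{equation}
Summing over $i$ gives
$$\sum_i|C_ih|^2=(a^2+6)|h|^2-2|\sigma|^2,\qquad\sum_i|\sigma(C_ih)|^2=z^2|h|^2+(3-2z)|\sigma|^2.$$
Now $a^2+6=R(z)+f(z)$ and $a^2+6-2z=(3-z)(5-z)$. Therefore
$$\sum_i|C_ih|^2=R(z)|h|^2+G_{f(z)}(h),\qquad\sum_iG_z(C_ih)=(3-z)G_{f(z)}(h).$$
Since $1+(3-z)b=R(z)T_z(b)$, the lemma follows. $\Box$

\medskip
\textbf{Lemma 4.2.} \emph{There are absolute constants $c_1,c_2>0$ such that for all $\z\in\mathcal Z$ and $h\in\mathbb C^3$:}

\emph{(1) $-\frac1{10}\le\beta(\z)\le\frac45$;}

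\emph{(2) $c_1|h|^2\le M_\z(h)\le c_1^{-1}|h|^2$;}

\emph{(3) formula (\ref{nu}) defines an atomless measure $\nu=\nu_{\z,h}$, and}
$$c_2\,\nu(K_w)\le\nu(K_{wi})\le(1-2c_2)\,\nu(K_w).$$

\emph{Proof.} (1) By (\ref{beta}) it suffices to show that each $T_z$ preserves $I=[-\frac1{10},\frac45]$. Let $b\in I$. If $z<2$, then $\frac13\le\frac1{3-z}<0.62$, so $0<T_z(b)<1.42/\sqrt5<\frac45$. If $z>3$, put $t=z-3\in[\frac{\sqrt5-1}2,2]$. Then
$$T_z(b)=\frac{1/t-b}{2t+1}<\frac{1.72}{\sqrt5}<\frac45.$$
This number can be negative only if $t>\frac54$, and then it is at least $-0.3/3.5>-\frac1{10}$.

(2) By Lemma 4.1 and (\ref{beta}),
\begin{equation}\label{lim}
M_\z(h)=\lim_{n\to\infty}\frac{\sum_{|w|=n}|C^\z_wh|^2}{R(z_1)\cdots R(z_n)}\ge0
\end{equation}
and
\begin{equation}\label{add}
\sum_{i}M_{S\z}(C_i(z_1)h)=R(z_1)M_\z(h).
\end{equation}
The line $\mathbb C\one$ and the plane $\{\sigma=0\}$ are orthogonal for $M_\z$. On the plane, $M_\z(h)=(1+\beta(\z)z_0)|h|^2\ge\frac12|h|^2$. Hence every $M_\z$ is positive on nonconstant vectors. The vector $C_0(z_1)\one=(3-z_1,0,0)$ is nonconstant, so (\ref{add}) gives $M_\z(\one)>0$ too. Uniformity follows from the compactness of $\mathcal Z$.

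(3) By (\ref{add}), formula (\ref{nu}) defines a measure on the space of infinite words. The lower bound for cylinders follows from (2) and the boundedness of $R(z)$ and $C_i(z)^{-1}$ on $J$. Applying it to the other two subcylinders gives the upper bound. So this measure has no atoms. The coding map onto $\SG$ is at most two-to-one, and is one-to-one outside a countable set. The image measure is therefore atomless and satisfies (\ref{nu}). $\Box$

\medskip
The next lemma connects the matrices (\ref{C}) with spectral decimation. The extension formula (\ref{ext}) blows up as $z\to5$. In the coordinates (\ref{h}) this singularity becomes a scalar factor common to all cells of a level.

\medskip
\textbf{Lemma 4.3.} \emph{Let $|w|=m\ge m_0$, $\lambda_m\ne6$ and $z=\lambda_{m+1}$. Then}
$$h^{wi}=\frac1{5-z}\,C_i(z)h^w .$$

\emph{Proof.} By symmetry take $i=0$. Write $v=v^w$, $h=h^w$ and $s=\sigma(v)/3$. Since $6-f(z)=(2-z)(3-z)$,
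$$h_k=v_k-\frac{6s}{(2-z)(3-z)}.$$
By (\ref{ext}), the value at the midpoint opposite to the $k$th vertex is
$$t_k=\frac{2s}{2-z}-\frac{v_k-s}{5-z}.$$
Thus $v^{w0}=(v_0,t_2,t_1)$, and
$$\frac{2\sigma(v^{w0})}{6-z}=\frac{2s}{2-z}+\frac{2(v_0-s)}{5-z}.$$
Subtracting this number from each entry of $v^{w0}$, we obtain
$$(5-z)h^{w0}=\Big((3-z)v_0-\frac{6s}{2-z},\ v_1-v_0,\ v_2-v_0\Big)=C_0(z)h.\quad\Box$$

It follows from Lemma 4.3 and Definition 3.2 that for every $m>m_0$,
\begin{equation}\label{cell}
\nu_{\Lambda,\xi}(K_w)=\frac{M_{\z^m}(h^w)}{\sum_{|\tau|=m}M_{\z^m}(h^\tau)},\qquad|w|=m.
\end{equation}
We now show that this measure describes an eigenfunction on all scales much coarser than its generation of fixation.

\medskip
\textbf{Proposition 4.1.} \emph{Let $u$ be a normalized eigenfunction with decimation sequence $\Lambda$, and let $\xi=u|_{V_{m_0}}$. If $m_0<m\le m_1$, then}
$$\sum_{|w|=m}\Big|\int_{K_w}|u|^2d\mu-\nu_{\Lambda,\xi}(K_w)\Big|\le C\,5^{-(m_1-m)/2},$$
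\emph{where $C$ is an absolute constant.}

\emph{Proof.} For $N>m_1$ put $D_N(w)=\sum_{|w\tau|=N}|v^{w\tau}|^2$. Since $u$ is continuous,
\begin{equation}\label{riem}
\int_{K_w}|u|^2d\mu=\lim_{N\to\infty}\frac{D_N(w)}{\sum_{|w'|=m}D_N(w')}.
\end{equation}
Suppose $v$ and $h$ are related as in (\ref{h}), with $t=\lambda_N$. They have the same component in $\{\sigma=0\}$, and $\sigma(v)=-\frac{6-t}t\sigma(h)$. Hence
$$|v|^2=|h|^2+\frac{4(3-t)}{t^2}|\sigma(h)|^2=\frac{6-t}t\big(|h|^2+b(t)G_t(h)\big),\qquad b(t)=-\frac{2(3-t)}{t(6-t)}.$$
Applying Lemmas 4.3 and 4.1 repeatedly, we get
$$D_N(w)=\kappa_N\big(|h^w|^2+b_NG_{\lambda_m}(h^w)\big),$$
where $\kappa_N>0$ does not depend on $w$, and
$$b_N=T_{\lambda_{m+1}}\circ\cdots\circ T_{\lambda_N}(0)+\frac{b(\lambda_N)}{\prod_{k=m+1}^N(5-2\lambda_k)}.$$
The first term tends to $\beta(\z^m)$. For the second, use $|b(t)|\le4/t$ on $(0,5]$ and
$$\lambda_N\prod_{k=m_1+1}^N(5-\lambda_k)=\lambda_{m_1}\ge2.$$
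Together with Lemma 2.1, these give
$$\frac{|b(\lambda_N)|}{\prod_{k=m_1+1}^N(5-2\lambda_k)}\le2\prod_{k>m_1}\frac{5-\lambda_k}{5-2\lambda_k}\le2e^{3/\sqrt5}<8.$$
Each of the remaining $m_1-m$ factors $5-2\lambda_k$ has modulus at least $\sqrt5$. So, with $\varepsilon=5^{-(m_1-m)/2}$, we have $|b_N-\beta(\z^m)|\le9\varepsilon$ for large $N$. By Lemma 4.2(2), there is an absolute constant $C'$ such that
$$(1-C'\varepsilon)M_{\z^m}(h^w)\le D_N(w)/\kappa_N\le(1+C'\varepsilon)M_{\z^m}(h^w).$$
If $C'\varepsilon\le\frac12$, the result follows from (\ref{riem}) and (\ref{cell}). Otherwise it is trivial, since the sum to be estimated is at most $2$. $\Box$

\section{Quantum limits with bounded multiplicity}

\textbf{Lemma 5.1.} \emph{Let $\lambda^{(n)}\to\infty$ be eigenvalues of bounded multiplicity. There are a subsequence and a decimation sequence $\Lambda$ such that every quantum limit along this subsequence, or along a further one, has the form $\nu_{\Lambda,\xi}$.}

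\emph{Proof.} Let $\Lambda^{(n)}$ be the decimation sequence of $\lambda^{(n)}$. By (\ref{mult}) the generations of birth are bounded. A diagonal argument gives a subsequence along which $m_0$ and the initial eigenvalue are fixed, and each term $\lambda^{(n)}_m$ is eventually equal to some $\lambda_m$. Put $\Lambda=\{\lambda_m\}$. By Lemma 2.1 the generations of fixation tend to infinity.

Let $u_n\in E_{\lambda^{(n)}}$ be normalized, and let $\xi_n$ be $u_n|_{V_{m_0}}$ rescaled to have Euclidean norm one. Passing to a further subsequence, assume $\xi_n\to\xi$. For each fixed $w$ with $|w|>m_0$, formula (\ref{cell}) and the continuity of $\beta$ give $\nu_{\Lambda^{(n)},\xi_n}(K_w)\to\nu_{\Lambda,\xi}(K_w)$. By Proposition 4.1,
$$\int_{K_w}|u_n|^2d\mu\to\nu_{\Lambda,\xi}(K_w).$$
None of these measures charges $V_*$, and the cells have diameters tending to zero. Hence $|u_n|^2\mu\to\nu_{\Lambda,\xi}$ weakly. $\Box$

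\medskip
\emph{Proof of Theorem 3.1.} One inclusion is Lemma 5.1. Conversely, let $\Lambda$ and $\xi$ be given. For $n>m_0$, let $\Lambda^{(n)}$ agree with $\Lambda$ up to level $n$, use $\phi_+$ at level $n+1$, and use $\phi_-$ afterwards. Its generation of fixation is $n+1$. The corresponding eigenvalues tend to infinity and all have the same multiplicity. Let $u_n$ be the normalized eigenfunction determined by $\Lambda^{(n)}$ and $\xi$. The proof of Lemma 5.1 shows that $|u_n|^2\mu\to\nu_{\Lambda,\xi}$. $\Box$

\medskip
The following rigidity statement gives both the singularity in Theorem 3.2(2) and the exclusion of $\mu$ in Theorem 3.2(4).

\medskip
\textbf{Lemma 5.2.} \emph{Let $\z\in\mathcal Z$, and let $g^1,\dots,g^r\in\mathbb C^3$ be not all zero. If $\sum_j\nu_{\z,g^j}$ is a multiple of $\mu$, then $z_k=4$ for every $k$.}

\emph{Proof.} Let $M_k$ be the real symmetric matrix of the form $M_{S^k\z}$. For a real symmetric $3\times3$ matrix $\rho$ and a word $w$ of length $n$, put
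$$\ell_{k,w}(\rho)=\frac{\mathrm{tr}\big(M_{k+n}\,C_w^{S^k\z}\rho\,(C_w^{S^k\z})^T\big)}{R(z_{k+1})\cdots R(z_{k+n})}.$$
Consider the linear space
$$\mathcal S_k=\{\rho:\ \ell_{k,w}(\rho)=3^{-|w|}\,\mathrm{tr}(M_k\rho)\mbox{ for all words }w\}$$
and its subset
$$\mathcal D_k=\{\rho\in\mathcal S_k:\ \rho\ge0,\ \mathrm{tr}(M_k\rho)=1\}.$$
By Lemma 4.2(2), $\mathcal D_k$ is compact and convex. The hypothesis says that a positive multiple of $\sum_j\mathrm{Re}\,(g^j(g^j)^*)$ lies in $\mathcal D_0$.

Define invertible linear maps on symmetric matrices by
$$\Phi_{k,i}(\rho)=\frac3{R(z_{k+1})}\,C_i(z_{k+1})\,\rho\,C_i(z_{k+1})^T .$$
Then $\ell_{k+1,w}(\Phi_{k,i}\rho)=3\ell_{k,iw}(\rho)$. Hence $\Phi_{k,i}$ maps $\mathcal S_k$ into $\mathcal S_{k+1}$, and
$$\mathrm{tr}(M_{k+1}\Phi_{k,i}\rho)=\mathrm{tr}(M_k\rho)\qquad(\rho\in\mathcal S_k).$$
Also, $\Phi_{k,i}\rho\ge0$ if and only if $\rho\ge0$. In particular every $\mathcal D_k$ is nonempty.

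The dimensions of the $\mathcal S_k$ are nondecreasing and at most $6$, so they are eventually constant. For large $k$, the map $\Phi_{k,0}$ is therefore an affine bijection of $\mathcal D_k$ onto $\mathcal D_{k+1}$. Let $\rho_k$ be the centroid of $\mathcal D_k$, taken with respect to Lebesgue measure on its affine hull. Then $\rho_k\ne0$, and $\Phi_{k,0}\rho_k=\rho_{k+1}$ for large $k$.

Conjugation by a permutation matrix fixes each $M_k$ and permutes the matrices $C_i(z)$. It thus preserves $\mathcal D_k$ and fixes $\rho_k$. So $\rho_k$ has equal diagonal entries and equal off-diagonal entries, say $\rho_k=xI+y\one\one^T$. With $a=3-z_{k+1}\ne0$, we compute
$$C_0(z_{k+1})\,\rho_k\,C_0(z_{k+1})^T=\begin{pmatrix}a^2(x+y)&-ax&-ax\\-ax&2x&x\\-ax&x&2x\end{pmatrix}.$$
This is a multiple of $\rho_{k+1}$, so $a^2(x+y)=2x$ and $-ax=x$. If $x=0$, then $y=0$, which is impossible. Hence $a=-1$, that is, $z_{k+1}=4$ for all large $k$. Since $f(4)=4$, the earlier terms equal $4$ as well. $\Box$

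\medskip
For $h\ne0$, let $\widehat\nu_{\z,h}=\nu_{\z,h}/M_\z(h)$ and define the Hellinger sums
$$A_n(\z,h)=\sum_{|w|=n}\big(3^{-n}\,\widehat\nu_{\z,h}(K_w)\big)^{1/2}.$$
Let $N_\z(n)$ be the number of $k\in\{1,\dots,n\}$ with $z_k<2$.

\medskip
\textbf{Lemma 5.3.} \emph{There are absolute constants $C,c_3>0$ such that}
$$A_n(\z,h)\le Ce^{-c_3N_\z(n)}.$$

\emph{Proof.} By the Cauchy--Schwarz inequality $A_n\le1$, with equality only if all $n$-cells have the same mass. From (\ref{nu}),
\begin{equation}\label{hel}
A_{n+L}(\z,h)=\sum_{|w|=n}\big(3^{-n}\,\widehat\nu_{\z,h}(K_w)\big)^{1/2}A_L(S^n\z,C_w^\z h).
\end{equation}
In particular $A_n$ is nonincreasing in $n$.

The set $X=\{(\z,h):z_1<2,\ |h|=1\}$ is compact, because $2\notin J$. By Lemma 5.2 it is covered by the increasing open sets $\{A_L<1\}$. So there are $L$ and $\eta>0$ with $A_L\le e^{-\eta}$ on $X$. By (\ref{hel}), $A_{k-1+L}\le e^{-\eta}A_{k-1}$ whenever $z_k<2$.

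Among the indices counted by $N_\z(n)$, choose at least $N_\z(n)/L$ that are at mutual distance at least $L$. Applying the last inequality at all of them except the largest gives $A_n\le e^{\eta-\eta N_\z(n)/L}$. $\Box$

\medskip
\emph{Proof of Theorem 3.2.} By Definition 3.2, the first three assertions reduce to the measures $\widehat\nu=\widehat\nu_{\z,h}$ with $\z=\z^{m_0+1}$ and $h\neq0$.

(1) Apply Lemma 4.2(3), with $\theta=1-2c_2$.

(2) Write $A_n=A_n(\z,h)$. Let $Y_n$ be the union of the $n$-cells with $\widehat\nu(K_w)\ge3^{-n}/A_n$. There are at most $3^nA_n$ of them. Thus
$$\mu(Y_n)\le A_n,\qquad\widehat\nu(\SG\setminus Y_n)\le\sum_{|w|=n}\big(\widehat\nu(K_w)\,3^{-n}/A_n\big)^{1/2}=A_n^{1/2}.$$
By Lemma 5.3, $A_n\to0$. Choose $n_j\to\infty$ with $\sum_jA_{n_j}^{1/2}<\infty$ and $N_\z(n_j)/n_j\to\delta$. By the Borel--Cantelli lemma, $\widehat\nu$ is carried by
$$Y=\bigcup_l\bigcap_{j\ge l}Y_{n_j},$$
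and $\mu(Y)=0$. The set $Y_{n_j}$ is covered by at most $C3^{n_j}e^{-c_3N_\z(n_j)}$ sets of diameter $2^{-n_j}$. Hence $Y$ has Hausdorff dimension at most $(\log3-c_3\delta)/\log2$.

(3) We have $f(t)-4=-(t-1)(t-4)$. So $|z_k-4|\le\frac12|z_{k-1}-4|$ whenever $z_k>3$, and hence $\sum_k|z_k-4|<\infty$. By (\ref{one}), each $C_i(4)$ is an isometry for the norm
$$\|g\|_*^2=2|g|^2-\tfrac12|\sigma(g)|^2 .$$
It follows that $\|C_i(z_k)\|_*\le1+C|z_k-4|$, so the products $C_w^\z$ are uniformly bounded. Since $R(4)=3$, the product $\prod_k(R(z_k)/3)$ converges to a positive number. By (\ref{nu}), $3^{|w|}\widehat\nu(K_w)$ is bounded, which proves (3).

(4) Suppose a convex combination equals $\mu$. Restrict it to any $(m_0+1)$-cell. Since $t\nu_{\z,h}=\nu_{\z,\sqrt t\,h}$, Lemma 5.2 applies and gives $\lambda_{m_0+1}=4$. Then $\lambda_{m_0}=f(4)=4$, which is not an initial eigenvalue.

(5) Let $u$ be the eigenfunction and let $|w|>m_0$. By (\ref{cell}), (\ref{lim}) and Lemma 4.3,
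$$\nu(K_w)=\lim_{N\to\infty}\frac{\sum_{|w\tau|=N}|h^{w\tau}|^2}{\sum_{|\tau|=N}|h^\tau|^2}.$$
For $|\tau|=N$, formula (\ref{h}) gives
$$3|h^\tau|^2=\sum_{i<j}|v^\tau_i-v^\tau_j|^2+\Big(\frac{\lambda_N}{6-\lambda_N}\Big)^2|\sigma(v^\tau)|^2.$$
The last term is $O(25^{-N})$ uniformly in $\tau$. After multiplication by $(5/3)^N$ and summation over at most $3^N$ cells, it tends to zero. Therefore $\nu(K_w)=\mathcal E_{K_w}(u)/\mathcal E(u)$. $\Box$

\section{Unbounded multiplicity and eigenbases}

\textbf{Lemma 6.1.} \emph{Let $\lambda$ be an eigenvalue whose multiplicity $d=d(\lambda)$ exceeds a suitable absolute constant.}

\emph{(1) For any probability vector $(p_w)_{|w|=m_0-2}$, some $u\in E_\lambda$ satisfies $\int_{K_w}|u|^2d\mu=p_w$ for all these $w$.}

\emph{(2) Define $l$ by $3^l\le d^{1/6}<3^{l+1}$. Then $E_\lambda$ has an orthonormal basis each of whose members satisfies}
$$\sum_{|w|=l}\Big|\int_{K_w}|u|^2d\mu-3^{-l}\Big|\le4d^{-1/6}.$$

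\emph{Proof.} Let $l\le m_0-2$. Shifting the indices of the decimation sequence shows that $5^{-l}\lambda$ is an eigenvalue with the same initial value and with generation of birth $m_0-l$. By Proposition 2.2, each $l$-cell supports a subspace of $E_\lambda$ of dimension
$$r=\frac{3^{m_0-l-1}-1}2\qquad\mbox{or}\qquad r=\frac{3^{m_0-l}-3}2,$$
according as $\lambda_{m_0}=5$ or $6$. In either case $r\ge1$, and Table 2.1 gives $0\le d-3^lr\le3^{l+1}$.

(1) Take $l=m_0-2$, choose a normalized $\psi_w\in E_\lambda$ supported in each $K_w$, and put $u=\sum_w\sqrt{p_w}\,\psi_w$.

(2) For large $d$, the stated $l$ satisfies $l\le m_0-2$ by (\ref{mult}). On the real eigenspace define symmetric operators $P_w$ by $\langle P_wu,u\rangle=\int_{K_w}u^2d\mu$. Then $0\le P_w\le I$, $\sum_{|w|=l}P_w=I$ and $\mathrm{tr}\,P_w\ge r$. So both $\mathrm{tr}\,P_w$ and $3^{-l}d$ lie in $[r,r+3^{l+1}]$, and
$$|d^{-1}\mathrm{tr}\,P_w-3^{-l}|\le3^{l+1}/d.$$
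On the unit sphere, $u\mapsto\langle P_wu,u\rangle$ is $2$-Lipschitz and has mean $d^{-1}\mathrm{tr}\,P_w$. By L\'evy's concentration inequality \cite{L}, it differs from its mean by more than $t$ with probability at most $Ce^{-cdt^2}$, where $C,c>0$ are absolute.

Choose a Haar random orthonormal basis and take $t=d^{-1/3}$. The probability of such a deviation for some basis vector and some $w$ is at most $Cd^{7/6}e^{-cd^{1/3}}$, which is less than $1$ for large $d$. For a basis with no such deviation, the sum in (2) is at most $3^l(d^{-1/3}+3^{l+1}/d)\le4d^{-1/6}$. $\Box$

\medskip
\emph{Proof of Theorem 3.3.} Assume (1). Then $m_0\to\infty$ by (\ref{mult}), and Lemma 6.1(2) gives (4). Given a probability measure $\nu$, partition $\SG$ into Borel sets $K_w'\subset K_w$ with $|w|=m_0-2$, and apply Lemma 6.1(1) with $p_w=\nu(K_w')$. The diameters tend to zero, so (5) follows.

Clearly (5) implies (2). Under (4), the convergence of $\int g|u|^2d\mu$ is uniform over $u\in B_n$ for each continuous $g$. Averaging gives (3).

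Finally, suppose (1) fails. Pass to a subsequence with constant multiplicity to which Lemma 5.1 applies. Along it, every quantum limit has the form $\nu_{\Lambda,\xi}$ with one fixed $\Lambda$. Every limit point of $\mu_{\lambda^{(n)}}$ is then a finite convex combination of such measures. By Theorem 3.2(4), both (2) and (3) fail. $\Box$

\medskip
Let $n_m(x)$ be the number of positive eigenvalues at most $x$ with generation of birth $m$, counted with multiplicity. We estimate it by counting the choices of $\phi_\pm$, as is done for the non-localized eigenvalues in \cite[Section 6]{Q}.

\medskip
\textbf{Lemma 6.2.} \emph{There are absolute constants $c,C>0$ such that $n_m(x)\le C(3/2)^mx^\gamma$ for all $m\geq0$ and $x>0$, and $n_m(x)\ge c(3/2)^mx^\gamma$ for $m\ge2$ and $x\ge21\cdot5^m$.}

\emph{Proof.} Let $n\ge m$. Each initial eigenvalue of level $m$ starts at most $2^{n-m}$ terminating sequences with $m_1\le n$, and the initial eigenvalue $5$ starts exactly that many. There are at most two initial eigenvalues at each level. By (\ref{mult}), each resulting eigenvalue has multiplicity between $3^{m-2}$ and $3^{m+1}$. Now apply Lemma 2.1, with $n=\lfloor\log_5(x/3)\rfloor$ for the upper bound and $n=\lfloor\log_5(x/21)\rfloor$ for the lower bound. $\Box$

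\medskip
\emph{Proof of Theorem 3.4.} (1) Fix $m\ge2$. By Theorem 3.3 and (\ref{mult}), an equidistributed subsequence contains only finitely many members with generation of birth $m$. Hence $e(x)\ge n_m(x)-O(1)$, and Lemma 6.2 gives
$$\liminf_{x\to\infty}\frac{e(x)}{x^\gamma}\ge c\Big(\frac32\Big)^m.$$
Since $m$ is arbitrary, (1) follows. In particular, the whole basis is not equidistributed.

(2) In every eigenspace of sufficiently large dimension, choose a basis as in Lemma 6.1(2). Choose arbitrary orthonormal bases in the others. By decreasing $\omega$, we may assume that it is nonnegative, nondecreasing and at most $\log(2+x)$.

Omit the constant function, if present, and all basis vectors whose eigenvalue $\lambda$ satisfies $(3/2)^{m_0}\le\sqrt{\omega(\lambda)}$. By Lemma 6.2,
$$e(x)\le1+Cx^\gamma\sum_{(3/2)^m\le\sqrt{\omega(x)}}\Big(\frac32\Big)^m\le1+3C\sqrt{\omega(x)}\,x^\gamma.$$
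This is at most $\omega(x)x^\gamma$ for large $x$. The remaining vectors have density one, and along them $m_0\to\infty$. They are equidistributed by (\ref{mult}) and Lemma 6.1(2). $\Box$

\section{Further discussion}

The deviation from equidistribution can be large already on the cells of level two. Consider the simple Dirichlet eigenvalues with $\lambda_1=2$ and $\lambda_2=z=(5-\sqrt{17})/2$. Here $\xi$ is $0$ on $V_0$ and $1$ on $V_1\setminus V_0$, so $h^0=(-1,0,0)$. By Lemma 4.3, the vectors $h^{00},h^{01},h^{02}$ are a common multiple of
$$(3-z,-1,-1),\qquad(1,0,0),\qquad(1,0,0).$$
Put $\beta=\beta(\z^2)\ge-\frac1{10}$. The value of $M_{\z^2}$ on the first vector is
$$(1+\beta z)\big((3-z)^2+2\big)-2\beta(1-z)^2>8,$$
and its value on each of the other two is $1-\beta(2-z)<1.2$. By (\ref{cell}) and symmetry, every quantum limit of these eigenfunctions gives mass greater than $\frac34$ to $K_{00}\cup K_{11}\cup K_{22}$, a set of $\mu$-measure $\frac13$.

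Another consequence is that no orthonormal eigenbasis is bounded in $L^p(\mu)$ for any $p>2$. Such a bound would make all its quantum limits absolutely continuous. But for either boundary condition, Table 2.1 contains an initial eigenvalue of multiplicity one. The proof of Theorem 3.1 and Theorem 3.2(2) then give a singular quantum limit along simple eigenvalues, and this limit belongs to every eigenbasis.

We leave two questions open. The first is to find the Hausdorff dimension of $\nu_{\Lambda,\xi}$ when the branches $\phi_\pm$ are chosen by independent fair coin tosses. Theorem 3.2 shows only that it lies strictly between $0$ and $\log3/\log2$. The second is whether any nested fractal other than the interval has a quantum uniquely ergodic eigenbasis. The centroid argument of Lemma 5.2 uses little beyond symmetry, but Section 4 depends on spectral decimation.

\end{document}
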